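# Thermodynamically refined moisture dynamics: non-Lipschitz evaporation, rough winds, and coupling to the primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hittmeir, Klein, Li and Titi proved global well-posedness for a warm-cloud model with moisture-dependent gas constant and heat capacity. They assumed the evaporation exponent β = 1, data in H¹ ∩ L^∞, and a prescribed wind in a strict Prodi–Serrin class. They left open the case β < 1 and the coupling to the primitive equations. We prove global existence, uniqueness and Lipschitz stability for every β > 0, and more generally for every continuous monotone evaporation law. The data need only be bounded and the horizontal wind only square integrable. We then couple the model to the primitive equations. We obtain unique global solutions for arbitrarily large data under an explicit condition on the coefficients. For terrestrial constants and equal scalar diffusivities, this condition holds for the layer between 1000 and 100 hPa.

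## 1. Introduction

### 1.1 The model

Let $\Omega=\Omega'\times(p_1,p_0)$, where $\Omega'\subset\mathbb R^2$ is a bounded Lipschitz domain and $0<p_1<p_0$. Write $\nabla=(\nabla_h,\partial_p)$ and $Q=\Omega\times(0,\tau)$, with $\tau<\infty$ arbitrary. The unknowns are the temperature and the mixing ratios of vapour, cloud water and rain:
$$U=(U_T,U_v,U_c,U_r)=(T,q_v,q_c,q_r)=(T,q).$$
Given a wind $\mathbf v=(u,\omega)$, the model of [10] is
$$
\begin{aligned}
&\partial_tU_i+\mathbf v\cdot\nabla U_i-\operatorname{div}(A_i\nabla U_i)=F_i &&\text{in }Q,\\
&A_i\nabla U_i\cdot n=\alpha_i(U_i^b-U_i)&&\text{on }\partial\Omega,\qquad U(0)=U_0 .
\end{aligned}\tag{1}
$$
Here $A_i=\operatorname{diag}\big(\mu_i,\mu_i,\nu_i(gp/(R_d\bar T))^2\big)$ and
$$
\begin{aligned}
F_T&=\kappa(q)\frac{T\omega}{p}-\frac{c_lVq_r}{c_m(q)}\,\partial_pT+\frac{L(T)}{c_m(q)}(S_{cd}-S_{ev}),\\
F_v&=S_{ev}-S_{cd},\qquad F_c=S_{cd}-S_{ac}-S_{cr},\\
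F_r&=S_{ac}+S_{cr}-S_{ev}-\partial_p(wq_r),\qquad w(p)=Vp/(R_d\bar T(p)).
\end{aligned}
$$
The thermodynamic coefficients are
$$
R(q)=\frac{R_d+R_vq_v}{1+q_v+q_c+q_r},\qquad c_m(q)=c_{pd}+c_{pv}q_v+c_l(q_c+q_r),\qquad \kappa=\frac R{c_m}.
$$
The latent heat is $L(T)=(c_l-c_{pv})(T_{\rm crit}-T)$. The conversion rates are
$$
\begin{aligned}
S_{ev}&=C_{ev}R(q)\,T\,(q_{vs}-q_v)^+\varphi(q_r), & S_{cr}&=C_{cr}q_cq_r,\\
S_{cd}&=C_{cd}(q_v-q_{vs})q_c+C_{cn}(q_v-q_{vs})^+, & S_{ac}&=C_{ac}(q_c-q_{ac})^+ .
\end{aligned}
$$
In [10], $\varphi(x)=x^\beta$. The usual physical value is $\beta\approx 1/2$.

**Standing assumptions.**

- The constants $\mu_i,\nu_i,g,R_d,R_v,c_{pd},c_{pv},T_{\rm crit}$ are positive, and $c_l>c_{pv}$. The rate constants, $V$ and $q_{ac}$ are nonnegative.
- The profile $\bar T$ is positive and Lipschitz on $[p_1,p_0]$.
- The functions $\alpha_i,U_i^b$ are nonnegative, measurable, and bounded on bounded time intervals.
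- The function $q_{vs}(p,T)\ge0$ is measurable in $p$, uniformly Lipschitz in $T$, and zero for $T\notin(0,T_{\rm crit})$.
- The function $\varphi:[0,\infty)\to[0,\infty)$ is **continuous and nondecreasing**, with $\varphi(0)=0$.

A *wind* is a field $\mathbf v\in L^2(Q)^3$ that is divergence free and tangent to the boundary, in the sense that
$$\int_\Omega\mathbf v(t)\cdot\nabla\psi=0\qquad\text{for a.e. }t\text{ and all }\psi\in H^1(\Omega).\tag{2}$$
Put
$$\mathcal W=\{z\in L^\infty(Q)\cap L^2(0,\tau;H^1):\ \partial_tz\in L^2(0,\tau;(H^1)')\}\subset C([0,\tau];L^2).$$
A *solution* of (1) is a nonnegative $U\in\mathcal W^4$ with $U(0)=U_0$ such that, for a.e. $t$ and all $\psi\in H^1\cap L^\infty$,
$$
\langle\partial_tU_i,\psi\rangle+\int_\Omega\big(\psi\,\mathbf v\cdot\nabla U_i+A_i\nabla U_i\cdot\nabla\psi\big)+\int_{\partial\Omega}\alpha_i(U_i-U_i^b)\psi=\int_\Omega F_i\psi .\tag{3}
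$$
It is *strong* if $U\in L^2(0,\tau;H^2)$ and $\partial_tU\in L^2(Q)$.

### 1.2 Previous results

The best result I know for (1) is Theorem 1 of Hittmeir, Klein, Li and Titi [10]. It gives a unique global strong solution under these hypotheses:

- $\beta=1$ and $U_0\in H^1\cap L^\infty$;
- $\mathbf v\in L^\infty_tL^2_x\cap L^a_tL^b_x$ with $2/a+3/b<1$, and $u\in L^2_tH^1_x$;
- the base $\Omega'$ and the boundary data are smooth.

Remark 2 of [10] leaves $\beta<1$ open. That paper also names the coupling to the primitive equations as future work.

For the simpler model with constant $R,c_m,L$ and no heat transport by rain, the same authors treated $\beta\in(0,1]$, both with a prescribed wind [8] and with the primitive equations [9]. Their uniqueness proof uses a linear change of unknowns that relies on the coefficients being constant.

Refined thermodynamics has also been coupled to compressible flow, which is a different system from ours. There, local solutions are known [7, 3], as are solutions on arbitrary finite intervals for data near equilibrium [3, 11]. The models in [3, 11] have $\beta=1$.

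### 1.3 New results

**Theorem 1 (prescribed wind).** Let $0\le U_0\in L^\infty(\Omega)^4$, and let $\mathbf v=(u,\omega)$ be a wind with
$$\omega\in L^\sigma(0,\tau;L^s(\Omega)),\qquad \frac2\sigma+\frac3s<2,\qquad \sigma,s\in[1,\infty].\tag{4}$$

**(a)** Problem (1) has exactly one solution. The mixing ratios are bounded by a constant $K$ independent of $\mathbf v$ and $\varphi$. The norms $\|T\|_{L^\infty(Q)}$ and $\|U\|_{L^2H^1}$ have bounds that depend on $\mathbf v$ only through $\|\omega\|_{L^\sigma L^s}$, and on $\varphi$ only through $\varphi(K)$.

**(b)** Let $\hat U$ be the solution for a second such triple $(\hat U_0,\hat{\mathbf v},\hat\varphi)$, and let $K$ serve for both solutions. Then
$$
\sup_{t\le\tau}\|\hat U-U\|_{L^1(\Omega)}+\|\nabla(\hat U-U)\|_{L^1(Q)}
\le C\Big(\|\hat U_0-U_0\|_{L^1}+\|\hat{\mathbf v}-\mathbf v\|_{L^2(Q)}+\max_{[0,K]}|\hat\varphi-\varphi|\Big).
$$
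The constant depends on the two triples only through bounds for the initial data in $L^\infty$, the norms in (4), and $\varphi(K),\hat\varphi(K)$.

**(c)** Suppose that $\Omega'$ and $\bar T$ are smooth, the boundary conditions are the smooth ones of [8, 10], and $U_0\in H^1$. Suppose also that for each $\varepsilon>0$ there is $k_\varepsilon\in L^2(0,\tau)$ with
$$\|\mathbf v(t)\cdot\nabla\psi\|_{L^2}\le\varepsilon\|\psi\|_{H^2}+k_\varepsilon(t)\|\psi\|_{H^1}\qquad(\psi\in H^2).\tag{5}$$
Then the solution is strong. Condition (5) holds if $\mathbf v\in L^a_tL^b_x$ with $2/a+3/b\le1$ and $b>3$.

The pair $(\sigma,s)=(\infty,2)$ satisfies (4). So parts (a) and (b) apply to every wind in $L^\infty_tL^2_x$, with constants uniform in $\beta\in(0,1]$. Part (c) extends the theorem of [10] to all $\beta>0$ and to the critical Prodi–Serrin line.

For the coupled problem, let $\Omega'$ and $\bar T$ be smooth. We use the momentum equation of [6, 9]:
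$$
\begin{aligned}
&\partial_tu+u\cdot\nabla_hu+\omega\,\partial_pu+\nabla_h\Phi_s-\operatorname{div}(A_u\nabla u)=G,\\
&\omega=\omega[u]:=\int_p^{p_0}\operatorname{div}_hu\,dp',\qquad \omega|_{p=p_1}=0 .
\end{aligned}\tag{6}
$$
Here $\Phi_s$ is independent of $p$, and $A_u$ has the same form as $A_i$ with arbitrary $\mu_u,\nu_u>0$. The boundary conditions are $\partial_pu=-\alpha_uu$ at $p_0$ with $\alpha_u>0$, $\partial_pu=0$ at $p_1$, and $u\cdot n=0$, $\partial_nu\times n=0$ on the side.

Let $\mathbb V$ be the $H^1$-closure of the smooth fields satisfying these conditions and the constraint $\omega|_{p=p_1}=0$. We call $u$ strong if $u\in C([0,\tau];\mathbb V)\cap L^2(0,\tau;H^2)$ and $\partial_tu\in L^2(Q)$.

With the moist gas law, hydrostatic balance reads $\partial_p\Phi=-R(q)T/p$. With Coriolis parameter $f_0$, the force is therefore
$$G=-f_0u^\perp-\nabla_h\Psi[U],\qquad \Psi[U]=\int_p^{p_0}R(q)\,T\,\frac{dp'}{p'} .\tag{7}$$
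Set $\Lambda=\log(p_0/p_1)$ and
$$
a_2=\frac{R_v}{c_l-c_{pv}},\quad a_1=\frac{c_l}{c_{pd}}a_2,\quad a_3=a_1-a_2-\frac{R_d}{c_{pd}},\quad
K_*=\max\Big\{\frac{a_1}2,\ \frac{a_2}2+\frac{2a_3}3\Big\}.
$$

**Theorem 2 (primitive equations).** Let $u_0\in\mathbb V$ and $0\le U_0\in L^\infty(\Omega)^4$. Then (1), (6), (7) has a unique maximal solution on an interval $[0,\tau_*)$, with $u$ strong and $U\in\mathcal W^4$ on every $[0,\tau]$, $\tau<\tau_*$. If $U_0\in H^1$ and the boundary conditions are as in Theorem 1(c), then $U$ is strong too.

Moreover, $\tau_*=\infty$ **for all such data** in each of the following cases.

**(A)** We have $R_v\ge R_d$ and $c_{pv}\ge c_{pd}$. The three water species share diffusivities $\mu_q,\nu_q$. For some $\rho\ge1$,
$$\frac{\mu_q}{\mu_T},\ \frac{\nu_q}{\nu_T}\in[\rho^{-1},\rho]\qquad\text{and}\qquad \rho\,K_*\Lambda<1 .$$

**(B)** The diffusivities are arbitrary and $\Lambda\le\Lambda_*$. Here $\Lambda_*>0$ depends only on $R_d,R_v,c_{pd},c_{pv},c_l$ and the ratios $\mu_j/\mu_T$, $\nu_j/\nu_T$, $j\in\{v,c,r\}$.

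For the terrestrial values $(R_d,R_v,c_{pd},c_{pv},c_l)=(287,462,1005,1850,4218)$ J/(kg K), one finds $(a_1,a_2,a_3)\approx(0.819,0.195,0.338)$ and $K_*<0.41$. Thus (A) holds for $p_0/p_1\le11$ when $\rho=1$, and for $\rho\le3.5$ when $p_0/p_1\le2$. Outside (A) and (B), I prove only local existence and uniqueness for the coupled problem.

**Method.** We compare solutions in $L^1$. As in Brezis–Strauss [4], the monotone sink in the rain equation then controls the non-Lipschitz part of $S_{ev}$, and so controls it in the other equations too. The refined thermodynamics leaves the terms $|\hat U-U||\omega|$ and $|\hat U-U||\nabla T|$. Lemma 3 bounds them by combining estimates of Boccardo–Gallouët type [2] with a weighted energy identity in which the wind cancels.

For Theorem 2 we use powers of the moist potential temperature $T(p_0/p)^{\kappa(q)}$, multiplied by a weight in $q$. Related weights are used for reaction–diffusion systems with unequal diffusivities; see, for example, [1].

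## 2. Preliminaries

We write $\|\cdot\|_b$ for the norm of $L^b(\Omega)$. Constants may depend on $\tau$, $\Omega$, the fixed coefficients and the boundary data. For $I=(t_0,t_0+\delta)\subset(0,\tau)$, put $Q_I=\Omega\times I$, and let $\|\cdot\|_{a,b}$ be the norm of $L^a(I;L^b)$.

**A slightly more general problem.** We prove Theorem 1(a,b) with the factor $\omega$ in the term $\kappa T\omega/p$ replaced by an arbitrary $\omega_*\in L^2(Q)\cap L^\sigma L^s$. The wind then need only belong to $L^2(Q)$ and satisfy (2). The right side of (b) acquires the term $\|\hat\omega_*-\omega_*\|_{L^1(Q)}$. Theorem 1 is the case $\omega_*=\omega$.

**Chain rule.** If $z\in\mathcal W^n$ and $H(z,p)$ is $C^2$, then
$$\frac d{dt}\int_\Omega H(z,p)=\sum_k\langle\partial_tz_k,\partial_{z_k}H\rangle .$$
This standard fact follows by mollifying in time. For scalar $z$, it holds without boundedness of $z$ if $H=H(z)$ has bounded second derivative, or if $H=((z-k)^+)^2$. By (2), the transport terms produced by these test functions satisfy
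$$\sum_k\int_\Omega(\mathbf v\cdot\nabla z_k)\,\partial_{z_k}H=-\int_\Omega\omega\,(\partial_pH)(z,p).\tag{8}$$
In particular, they vanish when $H$ has no explicit dependence on $p$.

**Parabolic embedding.** Put $|y|_I^2=\sup_I\|y\|_2^2+\int_I\|y\|_{H^1}^2$. Interpolation between $L^2$ and $H^1\subset L^6$ gives
$$\|y\|_{a,b}\le C|y|_I\qquad\text{if }2/a+3/b=3/2,\ a\ge2,$$
with $C$ independent of $I$. Let $\sigma',s'$ be the conjugate exponents of $\sigma,s$. By (4) they are finite, and
$$\gamma:=\tfrac23\big(2/\sigma'+3/s'\big)>2 .$$
Hence
$$\|y\|_{\gamma\sigma',\gamma s'}+\|y\|_{10/3,10/3}\le C|y|_I .\tag{9}$$

**Size of the sources.** Both $q_{vs}$ and $Tq_{vs}$ are bounded. Therefore, for $T\ge0$ and $q\in[0,K]^3$, all four conversion rates are bounded independently of $T$.

## 3. Existence and bounds

Write $F_i=F_i^0(U)-b_i(U)\partial_pU_i$, where $b_T=c_lVq_r/c_m$, $b_r=w$ and $b_v=b_c=0$. The functions $F^0_i$ contain no derivatives of $U$. The $b_i$ are bounded on the set $U\ge0$. Let $K_0\ge1$ bound $q_{vs}$ and all components of $U_0$ and $U^b$.

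**Step 1: a truncated problem.** Assume first that $\mathbf v$ is bounded. Let $\Pi$ truncate each $U_i$ to $[0,K_i]$, with $K_i$ chosen below.

For $\bar U\in L^2(Q)^4$, consider the linear problems with right sides $F_i^0(\Pi\bar U)-b_i(\Pi\bar U)\partial_pU_i$. They have unique variational solutions in $L^2H^1\cap H^1(H^1)'$. These are bounded independently of $\bar U$, since $|F_i^0(\Pi\bar U)|\le C(1+|\omega_*|)$.

The map $\bar U\mapsto U$ has relatively compact range in $L^2(Q)^4$ by the Aubin–Lions lemma. It is continuous by dominated convergence and linear uniqueness. Schauder's theorem gives a fixed point $U$.

**Step 2: nonnegativity.** We have $F_i^0(\Pi U)\ge0$ wherever $U_i<0$. Indeed, with the rates evaluated at $\Pi U$:

- if $q_v<0$, then $S_{cd}\le0\le S_{ev}$;
- if $q_c<0$, then $S_{cd}\ge0$ and $S_{ac}=S_{cr}=0$;
- if $q_r<0$, then $F_r^0=S_{ac}\ge0$, since $\varphi(0)=0$;
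- if $T<0$, then $q_{vs}=0$, so $F_T^0=L(0)S_{cd}/c_m\ge0$.

Test with $\min(U_i,0)$. The transport term vanishes, the boundary term has the good sign, and the $b_i$ term is absorbed by Young's inequality. Gronwall's lemma gives $U_i\ge0$.

**Step 3: bounds for $q$.** Take $K_v=K_0$. Then $F_v^0(\Pi U)\le0$ where $q_v>K_0$. Testing with $(q_v-K_0)^+$ gives $q_v\le K_0$.

Next, $F_c^0(\Pi U)\le C_1(1+q_c)$ with $C_1=(C_{cd}+C_{cn})K_0$. The function $k(t)=(1+K_0)e^{C_1t}-1$ solves $k'=C_1(1+k)$. Testing with $(q_c-k)^+$ gives $q_c\le k$, and we take $K_c=k(\tau)$.

Finally, $F_r^0(\Pi U)\le C_2(1+q_r)$ with $C_2=(C_{ac}+C_{cr})K_c+\|w'\|_\infty$. The same argument gives $q_r\le K_r:=(1+K_0)e^{C_2\tau}$. Put $K=\max(K_v,K_c,K_r)$.

**Step 4: bound for $T$.** We use De Giorgi's method, as do [6, 10]. With $C$ independent of $K_T$,
$$|F_T^0(\Pi U)|\le C(1+|\omega_*|)(1+\Pi T).$$
Suppose $T(t_0)\le M$ with $M\ge K_0$, and let $N=\operatorname{ess\,sup}_{Q_I}\Pi T<\infty$. For $k\ge M$, put
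$$y_k=(T-k)^+,\qquad n(k)=\|\mathbf 1_{\{T>k\}}\|_{\sigma',s'} .$$
Testing with $y_k$, then using Gronwall's lemma, Hölder's inequality and (9), gives
$$|y_k|_I^2\le C(1+N)\|y_k\|_{\sigma',s'}\le C(1+N)\,|y_k|_I\,n(k)^{1-1/\gamma}.$$
For $l>k$, (9) also gives $(l-k)\,n(l)^{1/\gamma}\le C|y_k|_I$. Thus
$$n(l)\le\Big(\frac{C(1+N)}{l-k}\Big)^{\gamma}n(k)^{\gamma-1}.$$
Since $\gamma-1>1$, Stampacchia's lemma [12, Lemme 4.1] gives $n(M+d)=0$ for $d=C(1+N)\,n(M)^{1-2/\gamma}$.

Now $n(M)\le C\delta^{1/\sigma'}$. So for $\delta$ small, independently of $M$ and $K_T$, we have $T\le M+\frac12(1+N)$ on $Q_I$. Since $\Pi T\le T$, it follows that $N\le2M+1$, and then that $T\le2M+1$.

Iterating gives $T\le2^{\lceil\tau/\delta\rceil}(K_0+1)$. Choose this number as $K_T$. Then $\Pi U=U$, so $U$ solves (1). Testing with $U_i$ bounds $U$ in $L^2H^1$. None of these bounds involves $\mathbf v$.

**Step 5: general winds.** Smooth, compactly supported, divergence-free fields are dense in the subspace of $L^2(\Omega)^3$ defined by (2) [13, Ch. I, Thm. 1.4]. Hence there are bounded winds $\mathbf v^n\to\mathbf v$ in $L^2(Q)$. Keep $\omega_*$ fixed.

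The corresponding solutions $U^n$ are bounded in $L^\infty\cap L^2H^1$. Since
$$\int\psi\,\mathbf v^n\cdot\nabla U_i^n=-\int U_i^n\,\mathbf v^n\cdot\nabla\psi,$$
they are bounded in $\mathcal W^4$. A subsequence converges a.e., and its gradients and time derivatives converge weakly. This suffices to pass to the limit in (3) and in the initial condition.

This proves existence and the bounds in Theorem 1(a).

## 4. The key estimate

**Lemma 3.** Let $U=(T,q)$ solve (1) with wind $\mathbf v$. Let $z\in\mathcal W$ satisfy, in the sense of (3) on $I=(t_0,t_0+\delta)$,
$$\partial_tz+\mathbf v\cdot\nabla z-\operatorname{div}(A\nabla z)=f\in L^1(Q_I),\qquad A\nabla z\cdot n=-\alpha z,$$
where $(A,\alpha)$ is one of the pairs $(A_i,\alpha_i)$. Let $X>0$ satisfy $X\ge\|z(t_0)\|_1+\|f\|_{L^1(Q_I)}$. Then
$$\|z(t)\|_1\le\|z(t_0)\|_1+\int_{t_0}^t\!\int_\Omega f\operatorname{sgn}z\le X\qquad(t\in\bar I),\tag{10}$$
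$$\iint_{Q_I}\Big(|\nabla z|+|z|\,\big(1+|\omega_*|+|\nabla T|\big)\Big)\le C\delta^\theta X,\tag{11}$$
$$\int_I\Big\|\int_{p_1}^{p_0}|z|\,dp\Big\|_{L^2(\Omega')}^2dt\le CX^2\log\Big(2+\frac{\|z\|_{L^\infty(Q_I)}}X\Big).\tag{12}$$
Here $\theta>0$ depends only on $\sigma,s$. The constant $C$ depends on bounds for $\|U\|_{L^\infty}$, $\|\varphi(q_r)\|_{L^\infty}$ and $\|\omega_*\|_{L^\sigma L^s}$, but not on $z,f,X,I$ or $\mathbf v$.

*Proof.* Test with $z/\sqrt{z^2+\varepsilon^2}$. The transport term vanishes by (8), and the diffusion and boundary terms are nonnegative. Letting $\varepsilon\to0$ gives (10). This step does not use boundedness of $z$.

Dividing $z$ and $f$ by $X$, we may assume $X=1$. Write $\langle z\rangle=(1+z^2)^{1/2}$. By (10), $\sup_I\int_\Omega\langle z\rangle\le C$.

**Gradient bounds.** For $a\in[0,1)$, test with $G_a(z)=\int_0^z\langle x\rangle^{-1-a}dx$. The primitive of $G_a$ vanishing at $0$ lies between $0$ and $|z||G_a(z)|$. The boundary term is again nonnegative. Therefore
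$$
\iint_{Q_I}\frac{|\nabla z|^2}{\langle z\rangle^{1+a}}\le C\|G_a(z)\|_{L^\infty(Q_I)}\le
\begin{cases}C_a,&a>0,\\ C\log(2+\|z\|_{L^\infty(Q_I)}),&a=0.\end{cases}\tag{13}
$$

**Proof of (12).** The two-dimensional embedding $W^{1,1}(\Omega')\subset L^2(\Omega')$ and the Cauchy–Schwarz inequality give
$$\Big\|\int|z|\,dp\Big\|_{L^2(\Omega')}^2\le C\Big(\int_\Omega\big(|z|+|\nabla z|\big)\Big)^2\le C+C\int_\Omega\frac{|\nabla z|^2}{\langle z\rangle}.$$
Integrate in time and use (13) with $a=0$.

**Higher integrability.** From now on, fix $0<a<\min\{1/4,\,1-2/\gamma\}$, and let $\psi(z)=\langle z\rangle^{1-a}$. Then
$$|\psi'|\le1,\qquad z\psi'\ge0,\qquad|\psi''|+|\psi'|^2/\psi\le C\langle z\rangle^{-1-a}.\tag{14}$$
By (13) and (14), the function $y=\psi(z)^{1/2}$ satisfies $|y|_I\le C$.

By (9), $\langle z\rangle$ is then bounded in $L^{\lambda\sigma'}(I;L^{\lambda s'})$, where $\lambda=\gamma(1-a)/2>1$. It is also bounded in $L^{5(1-a)/3}(Q_I)$, and $5(1-a)/3>1+a$. Hölder's inequality gives some $\theta>0$ with
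$$\|\langle z\rangle\|_{\sigma',s'}+\iint_{Q_I}\langle z\rangle^{1+a}\le C\delta^{2\theta}.\tag{15}$$
Combining (13) and (15), we obtain
$$\iint_{Q_I}\langle z\rangle(1+|\omega_*|)+\iint_{Q_I}|\nabla z|\le C\delta^\theta.\tag{16}$$

**A weighted estimate for $\nabla T$.** Apply the chain rule to $\psi(z)T^2$. The functions $z$ and $T$ are transported by the same wind, so the transport terms cancel by (8). We get
$$
\begin{aligned}
\frac d{dt}\int_\Omega\psi T^2+2\int_\Omega\psi\,A_T\nabla T\cdot\nabla T
={}&-\int_\Omega\psi''T^2A\nabla z\cdot\nabla z-2\int_\Omega\psi'T\,(A+A_T)\nabla z\cdot\nabla T\\
&+\int_\Omega\big(f\psi'T^2+2F_T\psi T\big)\\
&-\int_{\partial\Omega}\big(\alpha z\psi'T^2+2\alpha_T(T-U_T^b)\psi T\big).
\end{aligned}
$$
Here $T$ is bounded and $|F_T|\le C(1+|\omega_*|+|\nabla T|)$. The trace theorem gives $\int_{\partial\Omega}\psi\le C\|y\|_{H^1}^2$. By (14) and Young's inequality, the right side is at most
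$$\int_\Omega\psi\,A_T\nabla T\cdot\nabla T+C\int_\Omega\Big(\frac{|\nabla z|^2}{\langle z\rangle^{1+a}}+|f|+\langle z\rangle(1+|\omega_*|)\Big)+C\|y\|_{H^1}^2 .$$
Integrate over $I$, using (13), (16) and $\int_\Omega(\psi T^2)(t_0)\le C$. This gives
$$\iint_{Q_I}\langle z\rangle^{1-a}|\nabla T|^2\le C .$$
Hence, by (15),
$$\iint_{Q_I}|z||\nabla T|\le\Big(\iint_{Q_I}\langle z\rangle^{1-a}|\nabla T|^2\Big)^{1/2}\Big(\iint_{Q_I}\langle z\rangle^{1+a}\Big)^{1/2}\le C\delta^\theta .$$
Together with (16), this proves (11). ∎

## 5. Uniqueness, stability and regularity

### 5.1 Proof of Theorem 1(a,b)

Let $U,\hat U$ be any two solutions, with mixing ratios bounded by $K$. Put $z=\hat U-U$ and $|z|=\sum_i|z_i|$. Each $z_i$ satisfies the equation of Lemma 3, with wind $\mathbf v$ and
$$f_i=\hat F_i-F_i-(\hat{\mathbf v}-\mathbf v)\cdot\nabla\hat U_i\in L^1(Q).$$

Write $S_{ev}=e(p,U)\varphi(q_r)$. The function $e\ge0$ is Lipschitz in $U$ on bounded sets, uniformly in $p$. Define
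$$J=e(p,U)\big(\varphi(\hat q_r)-\varphi(q_r)\big).$$
Since $\varphi$ is nondecreasing, $J\operatorname{sgn}z_r=|J|$. Also
$$|\hat S_{ev}-S_{ev}-J|\le C|z|+C\max_{[0,K]}|\hat\varphi-\varphi| .$$
All other coefficients and rates are Lipschitz in $U$ on bounded sets. In the temperature equation we split
$$
\begin{aligned}
\hat\kappa\hat T\hat\omega_*-\kappa T\omega_*&=(\hat\kappa\hat T-\kappa T)\,\omega_*+\hat\kappa\hat T(\hat\omega_*-\omega_*),\\
\hat b_T\,\partial_p\hat T-b_T\,\partial_pT&=\hat b_T\,\partial_pz_T+(\hat b_T-b_T)\,\partial_pT .
\end{aligned}
$$
It follows that
$$|f_r+J|\le C(D+H),\qquad|f_i|\le C(|J|+D+H)\quad\text{for all }i,\tag{17}$$
where
$$
\begin{aligned}
D&=|\nabla z|+|z|(1+|\omega_*|+|\nabla T|),\\
H&=|\hat{\mathbf v}-\mathbf v||\nabla\hat U|+|\hat\omega_*-\omega_*|+\max_{[0,K]}|\hat\varphi-\varphi| .
\end{aligned}
$$
Apply the first inequality in (10) to $z_r$. By the sign of $J$,
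$$\iint_{Q_I}|J|\le\|z_r(t_0)\|_1+C\iint_{Q_I}(D+H).$$
Put $X_I=\|z(t_0)\|_1+\sum_i\|f_i\|_{L^1(Q_I)}$. The last inequality, (17) and (11) give
$$X_I\le C\|z(t_0)\|_1+C\delta^\theta X_I+C\iint_{Q_I}H .$$
For $\delta$ small, independently of $t_0$, the middle term is absorbed. By (10), $\|z(t_0+\delta)\|_1\le X_I$. Iterating over a bounded number of intervals, we obtain
$$X_{(0,t)}\le C\Big(\|z(0)\|_1+\int_0^t\!\int_\Omega H\Big)\qquad(0<t\le\tau).\tag{18}$$

If the two sets of data agree, then (18) and (10) give $z=0$. This proves uniqueness, so every solution obeys the bounds of Section 3. Finally,
$$\iint_Q|\hat{\mathbf v}-\mathbf v||\nabla\hat U|\le C\|\hat{\mathbf v}-\mathbf v\|_{L^2(Q)},$$
and (b) follows from (18), (10) and (11). ∎

### 5.2 Proof of Theorem 1(c)

We use the linear theory in the last section of [8]. Under the stated smoothness assumptions, the Robin problem for
$$\mathcal L_0y:=\partial_ty-\operatorname{div}(A_i\nabla y)=f\in L^2(Q),\qquad y(0)\in H^1,$$
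has a unique solution in $C([0,\tau];H^1)\cap L^2H^2\cap H^1L^2$.

Let $\mathcal Y_0$ be the subspace with zero initial value and homogeneous Robin condition. Then $\mathcal L_0:\mathcal Y_0\to L^2(Q)$ is an isomorphism. Cutting off the right side after time $t$ shows that
$$\|y(t)\|_{H^1}^2+\int_0^t\|y\|_{H^2}^2\le C\int_0^t\|\mathcal L_0y\|_2^2\qquad(y\in\mathcal Y_0,\ t\le\tau).$$

By (5), the operators $\mathcal L_\lambda=\mathcal L_0+\lambda\mathbf v\cdot\nabla$, $\lambda\in[0,1]$, are bounded from $\mathcal Y_0$ to $L^2(Q)$. The last inequality, (5) with small $\varepsilon$, and Gronwall's lemma give $\|y\|_{\mathcal Y_0}\le C\|\mathcal L_\lambda y\|_{L^2(Q)}$, uniformly in $\lambda$. By the method of continuity, $\mathcal L_1$ is onto.

Now regard $F_i\in L^2(Q)$ as given. Let $y_1$ be the strong solution of $\mathcal L_0y_1=F_i$ with the initial and boundary data of $U_i$. Let $y_2\in\mathcal Y_0$ solve $\mathcal L_1y_2=-\mathbf v\cdot\nabla y_1$. Then $y_1+y_2-U_i$ solves the homogeneous problem with zero initial value. It vanishes by (10), whose proof did not need boundedness. Hence $U_i$ is strong.

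For $b>3$ we have
$$\|\mathbf v\cdot\nabla\psi\|_2\le C\|\mathbf v\|_b\|\psi\|_{H^1}^{1-3/b}\|\psi\|_{H^2}^{3/b}.$$
So (5) holds with $k_\varepsilon=C_\varepsilon\|\mathbf v\|_b^{1/(1-3/b)}$. This function lies in $L^2(0,\tau)$ when $2/a+3/b\le1$. ∎

## 6. The coupled system: local existence and uniqueness

We use the following form of the global regularity theorem for the primitive equations, which goes back to Cao and Titi [5].

**Theorem P** (Coti Zelati, Huang, Kukavica, Temam and Ziane [6, Theorem A.1]). For every $\tau<\infty$, $u_0\in\mathbb V$ and given $G\in L^2(Q)^2$, problem (6) has a unique strong solution on $[0,\tau]$.

Applying $W^{1,1}(\Omega')\subset L^2(\Omega')$ to $\int y^2dp$ gives the usual anisotropic inequality
$$\Big\|\int y^2\,dp\Big\|_{L^2(\Omega')}\le C\|y\|_2\|y\|_{H^1}.\tag{19}$$
Also $|\omega[u]|\le C(\int|\nabla u|^2dp)^{1/2}$. Hence a strong $u$ defines a wind with $\omega\in C([0,\tau];L^2)$ and
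$$\|\mathbf v\cdot\nabla\psi\|_2\le C\big(\|u\|_{H^1}\|u\|_{H^2}\|\psi\|_{H^1}\|\psi\|_{H^2}\big)^{1/2}.$$
So (4) and (5) hold, and the regularity assertion of Theorem 2 follows from Theorem 1(c).

**A difference estimate.** Let $u,\hat u$ be strong solutions of (6) with forces $G,\hat G$, and put $d=\hat u-u$. Test the difference of the equations with $d$. The nonlinear terms reduce to $\int(d\cdot\nabla_hu+\omega[d]\,\partial_pu)\cdot d$. By (19) and the inequality $\|d\|_4^2\le C\|d\|_2^{1/2}\|d\|_{H^1}^{3/2}$, this is bounded in absolute value by
$$C\big(\|u\|_{H^1}\|u\|_{H^2}\big)^{1/2}\|d\|_2^{1/2}\|d\|_{H^1}^{3/2}.$$
Since $\|u\|_{H^1}^2\|u\|_{H^2}^2$ is integrable in time, Young's inequality and Gronwall's lemma give
$$\sup_{[0,t]}\|d\|_2^2+\int_0^t\|d\|_{H^1}^2\le C_u\Big(\|d(0)\|_2^2+\int_0^t\|\hat G-G\|_{\mathbb V'}^2\Big).\tag{20}$$
The constant $C_u$ depends on $u$ but not on $\hat u$. Taking $u=0$ and $G=0$ gives the energy estimate for $\hat u$.

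For forces of the form (7), the Coriolis term can be omitted from (20), since $d^\perp\cdot d=0$. Moreover, $\|\nabla_h\Psi\|_{\mathbb V'}\le C\|\Psi\|_2$.

**Local existence.** Fix $N>\|\omega[u_0]\|_2$ and let $\tau\le1$. Given a wind, let $\omega_*(t)$ be the nearest-point projection of $\omega(t)$ onto the ball of radius $N$ in $L^2(\Omega)$. This projection is 1-Lipschitz.

By Section 3 with $(\sigma,s)=(\infty,2)$, there is $M$, independent of the wind and of $\tau\le1$, such that the corresponding solution satisfies
$$0\le U_i\le M,\qquad\|U\|_{L^2H^1}\le M.$$
Let $\mathcal K$ be the set of pairs $(\bar u,\bar U)\in L^2(Q)^6$ such that $\bar U$ obeys these bounds and $\|\bar u\|_{L^2(Q)}\le1$. It is closed, bounded and convex.

Given $(\bar u,\bar U)\in\mathcal K$, use Theorem P to solve (6) with
$$G=-f_0\bar u^\perp-\nabla_h\Psi[\bar U]\in L^2(Q)^2.$$
Then solve (1) with the resulting wind and with $\omega_*$ as above. This defines a map $(\bar u,\bar U)\mapsto(u,U)$ with three properties.

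- *It preserves $\mathcal K$ for small $\tau$.* The energy estimate bounds $u$ in $L^\infty L^2\cap L^2H^1$, uniformly on $\mathcal K$ and in $\tau\le1$. So $\|u\|_{L^2(Q)}\le C\tau^{1/2}\le1$.
- *Its range is relatively compact.* The same bounds control $\partial_tU$ in $L^2(H^1)'$. They also control $\partial_tu$ in $L^2(\mathbb V\cap H^3)'$, because $|\int(\mathbf v\cdot\nabla u)\cdot\psi|\le\|\mathbf v\|_2\|u\|_2\|\nabla\psi\|_\infty$. The Aubin–Lions lemma applies.
- *It is continuous.* If the inputs converge in $L^2(Q)$, the forces converge in $L^2\mathbb V'$. Apply (20) with $u$ the solution for the limiting input. The winds then converge in $L^2(Q)$. By (18) and (10), the functions $U$ converge in $L^1(Q)$, and hence in $L^2(Q)$ because they are uniformly bounded.

Schauder's theorem gives a fixed point. Since $\|\omega(t)\|_2$ is continuous and initially below $N$, we have $\omega_*=\omega$ on an initial time interval. On that interval, the fixed point solves the coupled system.

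**Uniqueness.** Let $(u,U)$ and $(\hat u,\hat U)$ be solutions on $[0,\tau]$ with the same data. Put $d=\hat u-u$, $z=\hat U-U$, and
$$\zeta=1+\|\nabla\hat U\|_2\in L^2(0,\tau),\qquad Y(t)=\int_0^t\zeta\,\|d\|_{H^1}.$$
By (18), $X_{(0,t)}\le CY(t)$. Also $|\Psi[\hat U]-\Psi[U]|\le C\int|z|\,dp$. Therefore (12) and (20) give, whenever $Y(t)>0$,
$$\int_0^t\|d\|_{H^1}^2\le C\,Y(t)^2\log\big(2+1/Y(t)\big).\tag{21}$$

We finish with an Osgood-type argument. Suppose $Y(\tau)>0$. For large $k$, let $t_k$ be the first time at which $Y=2^{-k}$. By the Cauchy–Schwarz inequality and (21),
$$4^{-k-1}=\big(Y(t_k)-Y(t_{k+1})\big)^2\le Ck\,4^{-k}\int_{t_{k+1}}^{t_k}\zeta^2 .$$
Thus $\int_{t_{k+1}}^{t_k}\zeta^2\ge c/k$. Summing over $k$ contradicts $\zeta\in L^2(0,\tau)$.

Hence $Y=0$, so $d=0$, and then $z=0$ by Theorem 1. Local existence and uniqueness yield the maximal solution.

## 7. The coupled system: global existence

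Suppose $\tau_*<\infty$. By Theorem 1(a), $q$ takes values in a fixed cube $[0,K]^3$ throughout $[0,\tau_*)$. In this section, subscripts $j,k\in\{v,c,r\}$ on $h$ denote derivatives with respect to $q_j,q_k$.

### 7.1 A weighted temperature functional

**Lemma 4.** Let $m\ge2$, and let $h(q,p)$ be smooth on $[0,K]^3\times[p_1,p_0]$. Assume that, for both choices $\lambda_j=\mu_j/\mu_T$ and $\lambda_j=\nu_j/\nu_T$, at every point and for every $\eta\in\mathbb R^3\setminus\{0\}$,
$$
\sum_{j,k}\lambda_jh_{jk}\eta_j\eta_k>\frac{m^2(\mathsf A+\mathsf B)^2}{4(m-1)}-m\mathsf A\mathsf B,\qquad
\mathsf A=\sum_jh_j\eta_j,\quad \mathsf B=\sum_j\lambda_jh_j\eta_j .\tag{22}
$$
Then $E=T^me^{mh(q,p)}$ satisfies, on $(0,\tau_*)$,
$$
\frac d{dt}\int_\Omega E+c\int_\Omega\big(T^{m-2}|\nabla T|^2+T^m|\nabla q|^2\big)\le C\Big(1+\int_\Omega E\Big)+m\int_\Omega E\,\omega\Big(\partial_ph+\frac\kappa p\Big).\tag{23}
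$$
The constants $c,C>0$ are independent of the wind and of $\sup T$.

*Proof.* Test equation $i$ with $\partial E/\partial U_i$ and sum over $i$. By (8), the transport terms and the term $\kappa T\omega/p$ together give the last integral in (23).

Fix a coordinate derivative $\partial$. Let $d_T$ be the corresponding diagonal entry of $A_T$, so that the entry of $A_j$ is $\lambda_jd_T$. Put $\xi=\partial T$ and $\eta=T\partial q$. The diffusion terms that are quadratic in $\partial U$ have integrand
$$m\,d_T\,T^{m-2}e^{mh}\Big[(m-1)\xi^2+m(\mathsf A+\mathsf B)\xi+m\mathsf A\mathsf B+\sum_{j,k}\lambda_jh_{jk}\eta_j\eta_k\Big].$$
Minimising in $\xi$ shows that the bracket is positive definite exactly when (22) holds. By compactness, it is at least $c(\xi^2+|\eta|^2)$.

The remaining terms come from the explicit $p$-dependence of $h$, the sources, and the boundary. By Section 2,
$$|F_j|\le C(1+|\nabla q|),\qquad|F_T-\kappa T\omega/p|\le C(1+T+|\nabla T|).$$
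The $W^{1,1}$ trace inequality gives $\int_{\partial\Omega}T^m\le C\int_\Omega(T^m+T^{m-1}|\nabla T|)$. So all remaining terms are bounded by
$$C\int_\Omega\big(1+T^m+T^{m-1}|\nabla T|+T^m|\nabla q|\big).$$
Young's inequality gives (23), because $E$ is comparable to $T^m$. ∎

### 7.2 Choice of the weight

Let $\ell(p)=\log(p_0/p)\in[0,\Lambda]$. The last integral in (23) vanishes if
$$h(q,p)=\ell(p)\,\kappa(q)+\text{a function of }q.\tag{24}$$
We now find $m\ge2$ and $h$ satisfying both (22) and (24).

Put $P=(1+q_v+q_c+q_r)^{-1}$ and $Z=c_{pd}/c_m(q)$. Both lie in $(0,1]$. Comparing coefficients shows that
$$(R_d+R_vq_v)/c_{pd}=a_1/P-a_2/Z-a_3 .$$
Multiplying by $PZ$ gives
$$\kappa=a_1Z-a_2P-a_3PZ.\tag{25}$$
Below, a prime denotes differentiation in $q$ in the direction $\eta$. Define
$$g_0(q)=\sum_j(1+q_j)^{-1},\qquad|\eta|_q^2=\sum_j\eta_j^2(1+q_j)^{-3}.$$
The Hessian of $g_0$ is diagonal, $g_0''=2|\eta|_q^2$, and $|g_0'|\le\sqrt3\,|\eta|_q$.

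**Case (B).** Take $m=2$ and $h=\ell\kappa+\varepsilon g_0$. By (25), on the whole octant $q\ge0$,
$$|\nabla_q\kappa|\le C(1+|q|)^{-2},\qquad|\nabla_q^2\kappa|\le C(1+|q|)^{-3}.$$
So the left side of (22) is at least $(c\varepsilon-C\Lambda)|\eta|_q^2$. The right side equals $\mathsf A^2+\mathsf B^2$, which is at most $C(\varepsilon+\Lambda)^2|\eta|_q^2$.

These constants depend only on the quantities listed in (B). In particular, they do not depend on $K$. Choosing first $\varepsilon$ and then $\Lambda_*$ small gives (22).

The same computation without the term $\ell\kappa$ shows that, for arbitrary diffusivities,
$$m=2,\quad h=\varepsilon g_0\quad\text{satisfy (22) when }\varepsilon>0\text{ is small.}\tag{26}$$

**Case (A).** Increasing $\rho$ slightly if necessary, assume $\rho>1$ and $\vartheta:=\rho K_*\Lambda<1$. Take $m=2\rho/(\rho-1)>2$.

Here all $\lambda_j$ equal one number $\lambda\in[\rho^{-1},\rho]$. After division by $\lambda$, (22) reads
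$$h''>m\Big(\frac m{m-1}\cdot\frac{(1+\lambda)^2}{4\lambda}-1\Big)(h')^2 .$$
We have $\frac m{m-1}=\frac{2\rho}{\rho+1}$ and $\frac{(1+\lambda)^2}{4\lambda}\le\frac{(1+\rho)^2}{4\rho}$. So the coefficient of $(h')^2$ is at most $m(\rho-1)/2=\rho$. It therefore suffices to obtain $h''>\rho(h')^2$.

The assumptions $R_v\ge R_d$ and $c_{pv}\ge c_{pd}$ give
$$c_{pd}\,a_3=R_v\frac{c_l-c_{pd}}{c_l-c_{pv}}-R_d\ge0 .$$
By (25), the function
$$h_0:=\ell\kappa+\Lambda(a_2P+a_3PZ)=\ell a_1Z+(\Lambda-\ell)a_2P+(\Lambda-\ell)a_3PZ$$
is a combination of $Z$, $P$ and $PZ$ with nonnegative coefficients.

Put $x=-P'/P$ and $y=-Z'/Z$. Since $1/P$ and $1/Z$ are affine in $q$,
$$P''=2x^2P,\qquad Z''=2y^2Z,\qquad(PZ)''=2(x^2+xy+y^2)PZ\ge\tfrac32(x+y)^2PZ .$$
As $P,Z\le1$, it follows that
$$(Z')^2\le\tfrac12Z'',\qquad(P')^2\le\tfrac12P'',\qquad((PZ)')^2\le\tfrac23(PZ)'' .$$
The Cauchy–Schwarz inequality now gives
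$$(h_0')^2\le\Big[\ell\,\frac{a_1}2+(\Lambda-\ell)\Big(\frac{a_2}2+\frac{2a_3}3\Big)\Big]h_0''\le K_*\Lambda\,h_0'' .$$
Take $h=h_0+\varepsilon g_0$, which has the form (24). For small $\varepsilon>0$ and all $\eta\ne0$,
$$\rho(h')^2\le\frac\rho\vartheta(h_0')^2+\frac{\rho\,\varepsilon^2}{1-\vartheta}(g_0')^2\le h_0''+\frac{3\rho\,\varepsilon^2}{1-\vartheta}|\eta|_q^2<h_0''+2\varepsilon|\eta|_q^2=h'' .$$
This proves (22).

### 7.3 End of the proof of Theorem 2

In either case, (23), (24) and Gronwall's lemma give $\sup_{t<\tau_*}\|T(t)\|_m<\infty$ for some $m\ge2$. Hence $\Psi[U]\in L^\infty(0,\tau_*;L^2)$. The energy estimate then gives
$$\int_0^{\tau_*}\|u\|_{H^1}^2<\infty.\tag{27}$$

Apply Lemma 4 again, now with the weight (26). By (19), the last integral in (23) is bounded by
$$C\int_\Omega|\omega|T^2\le C\|u\|_{H^1}\|T\|_2\|T\|_{H^1}\le\frac c2\|\nabla T\|_2^2+C\big(1+\|u\|_{H^1}^2\big)\|T\|_2^2 .$$
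Integrating in time and using (27), we obtain
$$\int_0^{\tau_*}\!\!\int_\Omega\big(|\nabla T|^2+T^2|\nabla q|^2\big)<\infty .$$
Since $|\nabla(R(q)T)|\le C(|\nabla T|+T|\nabla q|)$, the force (7) belongs to $L^2(\Omega\times(0,\tau_*))$.

Theorem P, applied with this force, gives a strong solution on the closed interval $[0,\tau_*]$. By uniqueness it extends $u$. In particular, $\omega\in L^\infty(0,\tau_*;L^2)$, so Theorem 1 extends $U$ to a bounded solution on $[0,\tau_*]$.

Thus $u(\tau_*)\in\mathbb V$ and $0\le U(\tau_*)\in L^\infty$. Local existence from these data continues the solution beyond $\tau_*$, which contradicts maximality. Hence $\tau_*=\infty$. ∎
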